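# Zeros of eigenfunctions of quantum integrable systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leboeuf and Voros predicted that the zeros of the Bargmann eigenfunctions of an integrable system condense on curves in the semiclassical limit. We prove this for all polynomial Hamiltonians on the sphere and all trigonometric polynomials on the torus. With several degrees of freedom the curves become real hypersurfaces, and the result also applies to complex zeros of joint eigenfunctions of integrable Laplacians. For smooth Hamiltonians the prediction is false: for almost every one of them, the zeros of all eigenfunctions become uniformly distributed.

## 1. Introduction

Consider the eigenvalue problem
$$T_N(H)\psi=\lambda\psi,\qquad \psi\in V_N,\quad N\to\infty. \tag{1}$$
Here $V_N$ is the space of holomorphic sections of $L^N$, where $L$ is a line bundle over a compact connected complex manifold $X$ of dimension $n$. The pointwise inner product is locally $(\psi,\eta)_N=\psi\bar\eta e^{-2N\Phi}$. We assume that $\Phi$ is real analytic and that $\omega=dd^c\Phi>0$, where $dd^c=(i/\pi)\partial\bar\partial$. Let $dx$ be the volume of $\omega$, normalized to have mass $1$. The Toeplitz operator of a real Hamiltonian $H$ is defined by
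$$\langle T_N(H)\psi,\eta\rangle=\int_X H\,(\psi,\eta)_N\,dx .$$
The basic examples are the sphere, with $\Phi=\frac12\log(1+|z|^2)$, and the torus $\mathbf C/\mathbf Z[i]$, with $\Phi=\pi|z|^2/2$. Then $V_N$ consists of polynomials or theta functions, and a state is determined by its $N$ zeros. We write $[\psi]=dd^c\log|\psi|$ for the current of zeros.

Leboeuf and Voros [12] proposed that these zeros reveal the classical dynamics: they should spread over $X$ for chaotic systems and condense on curves for integrable ones. The chaotic half follows, for almost all eigenfunctions, from quantum ergodicity and the next result, due to Nonnenmacher and Voros [14] and Shiffman and Zelditch [17].

**Theorem A.** *If $|\psi_N|_N^2\,dx\to dx$ weakly, then $[\psi_N]/N\to\omega$.*

Our subject is the integrable half. It concerns every problem (1) with $n=1$, and the predicted curves are anti-Stokes lines of the complex action [14, §3.5.1]. The argument given for it is a formal WKB expansion. The difficulty is that the zeros typically lie where the eigenfunction is exponentially small, below the error terms of the usual semiclassical estimates. In several variables, Zelditch asked about complex zeros of eigenfunctions of completely integrable Laplacians [19, §1.1]. He indicated in [20] that they should behave as on flat tori, where they concentrate on real hypersurfaces.

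Rigorous results exist for special ordinary differential equations. Limits of normalized logarithms of eigenfunctions, which we use throughout, are identified in [10, 11] for Schrödinger equations with polynomial potentials, and in [4] for exactly solvable operators. Borcea and Bøgvad [7] and Björk, Borcea and Bøgvad [6] describe subharmonic functions in the plane whose derivatives have finitely many holomorphic branches. The first paper assumes non-degeneracy. The second assumes that the Riesz measure is supported on a closed null set, which in our problem is the main thing to be proved (see also [16, §6]).

To state the first result, consider operators in a domain of $\mathbf C^n$ given by finite sums
$$P_h\psi(z)=\sum_{\alpha,b}a_{\alpha,b}(z,h)\,h^{|\alpha|}(\partial^\alpha\psi)(z+hb),\qquad b\in\mathbf C^n. \tag{2}$$
Here $h\to0$ along a sequence, and the holomorphic coefficients converge locally uniformly to $a_{\alpha,b}(z)$. The *symbol* is $p(z,\xi)=\sum a_{\alpha,b}(z)\xi^\alpha e^{b\cdot\xi}$. We absorb the eigenvalues in the operators, and attach to a system
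$$P_{1,h}\psi_h=\dots=P_{r,h}\psi_h=0 \tag{3}$$
its complex level set $\Lambda=\{p_1=\dots=p_r=0\}$.

Call a point $a$ *regular* if, over some ball centered at $a$, the set $\Lambda$ is contained in a union of pairwise disjoint graphs of holomorphic maps $\xi_j$ with uniformly bounded first derivatives. The family may be finite or countable. In the latter case we require $|\xi_j(a)|\to\infty$.

**Theorem 1.** *Let $\psi_h$ be holomorphic solutions of (3), and suppose that $h\log|\psi_h|$ converges in $L^1_{\rm loc}$ to a plurisubharmonic function $u$. Near each regular point there are finitely many holomorphic solutions $S_1,\dots,S_k$ of the Hamilton–Jacobi equations $p_l(z,\partial S/\partial z)=0$ such that $u$ is continuous and*
$$u(z)\in\{\operatorname{Re}S_1(z),\dots,\operatorname{Re}S_k(z)\}\quad\text{for every } z.$$
*There the limit $dd^cu$ of $h[\psi_h]$ is supported on the union of the smooth real analytic hypersurfaces $\operatorname{Re}S_i=\operatorname{Re}S_j$, $i\ne j$. The measure $\Delta u$ is $|\partial S_i/\partial z-\partial S_j/\partial z|$ times surface measure on the parts where $u$ passes from $\operatorname{Re}S_i$ to $\operatorname{Re}S_j$.*

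We apply this to sequences of joint eigenfunctions whose eigenvalues tend to a limit $E$, in three cases.

(a) $X$ is the sphere and $H$ is a non-constant polynomial in $x_1,x_2,x_3$, or $X$ is the torus and $H$ is a non-constant trigonometric polynomial, as in the Harper model. Here $h=1/N$.

(b) $X=(S^2)^n$, $h=1/N$, and the operators are $T_N(H_{l,N})$, where the $H_{l,N}$ are convergent sequences of polynomials of bounded degree. Polynomials in the normalized spin operators are allowed as well. The Gaudin model is an example.

(c) $X$ is a thin Grauert tube of a compact connected real analytic Riemannian manifold. The operators are the Laplacian, with eigenvalue $-h^{-2}$, and other differential operators with analytic coefficients. An operator of order $d$ is multiplied by $h^d$.

In (b) and (c) we express integrability by the following condition.

(F) *The fiber of $\Lambda$ over almost every point of $X$ is finite.*

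With $n$ independent integrals, (F) holds for almost every real $E$. For a Laplacian on a surface with a second independent integral it holds for every $E$.

**Corollary.** *In case (a), and in cases (b), (c) under condition (F), the currents $h[\psi_h]$ form a precompact family. There is a proper analytic subset $D\subset X$, depending only on the symbols and on $E$, such that every limit current has the form described in Theorem 1 near every point of $X\setminus D$. In particular its support has Hausdorff dimension at most $2n-1$.*

In case (a) there is no restriction on the degree or the energy. The set $D$ is finite, and outside it every limit distribution lives on a locally finite union of anti-Stokes arcs, with density $|S_i'-S_j'|\,|dz|/2\pi$. This is the condensation predicted by Leboeuf and Voros.

The limit need not be unique. For $H=x_3^2$ all binomials $z^l+cz^{N-l}$ are eigenfunctions, and a choice of $c=c_N$ puts their non-zero roots on any parallel.

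Our second result shows that integrability alone does not cause condensation. Let $Y_j$ be a real orthonormal basis of Laplace eigenfunctions on $X$, with $-\Delta Y_j=\kappa_j^2Y_j$.

**Theorem 2.** *Let $H$ be a random continuous real function on $X$. Suppose that its coefficients $t_j=\int HY_j\,dx$ are independent and have densities bounded by numbers $M_j\ge1$ with $\log M_j=o(\kappa_j)$. Then, almost surely, every sequence of unit eigenvectors $\psi_N$ of $T_N(H)$ satisfies*
$$\frac1N\log|\psi_N|_N\to0\ \text{ in } L^1(X),\qquad \frac1N[\psi_N]\to\omega .$$

For example, take any smooth $H_0$, independent $\theta_j$ uniform in $[-1,1]$, and
$$H=H_0+\varepsilon\sum_j\theta_j\exp(-\kappa_j^\beta)\,Y_j,\qquad 0<\beta<1,\quad\varepsilon>0.$$
This Hamiltonian is smooth. When $n=1$ it is integrable, and the mass of its eigenfunctions concentrates on energy levels [9]. Their zeros nevertheless have the same limit as in the chaotic case, with no exceptional subsequence.

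The condition $o(\kappa_j)$ cannot be replaced by $O(\kappa_j)$. For $\beta=1$ the function $H$ is analytic, so its eigenfunctions decay exponentially away from the energy level [8, Theorem C]. Then no limit of $N^{-1}\log|\psi_N|_N$ is constant.

## 2. Proofs

We use the following standard facts. A sequence of subharmonic functions $u_k$ which is locally bounded above in a domain either tends to $-\infty$ locally uniformly, or has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic $u$. In the second case the gradients also converge in $L^1_{\rm loc}$, and $\limsup\max_Ku_k\le\max_Ku$ for compact $K$ (Hartogs' lemma). See [13, Theorems 3.2.12, 3.2.13].

The first lemma extends the symbol equation known for eigenpolynomials in one variable [4].

**Lemma 1.** *Under the assumptions of Theorem 1, put $\xi=2\partial u/\partial z$. Then $(z,\xi(z))\in\Lambda$ for almost every $z$.*

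*Proof.* Let $u_h=h\log|\psi_h|$ and $F_h(z,b)=\psi_h(z+hb)/\psi_h(z)$. Convergence of the gradients gives
$$\log|F_h(z,b)|=\int_0^1\nabla u_h(z+thb)\cdot b\,dt\ \to\ \operatorname{Re}\,(b\cdot\xi(z))$$
in $L^1_{\rm loc}$ with respect to $(z,b)$. Along a subsequence, for almost every fixed $z$, this convergence holds in $L^1_{\rm loc}$ with respect to $b$. The holomorphic functions $F_h(z,\cdot)$ are then locally bounded, and any limit has modulus $|e^{b\cdot\xi(z)}|$. Since $F_h(z,0)=1$, they converge to $e^{b\cdot\xi(z)}$ with all derivatives. For each operator in (3) we obtain
$$0=\frac{P_h\psi_h(z)}{\psi_h(z)}=\sum a_{\alpha,b}(z,h)\,\partial_b^\alpha F_h(z,b)\to p(z,\xi(z)).\qquad\square$$

So far the branch of $\Lambda$ followed by $\xi$ is only a measurable function of $z$. The next lemma controls how it changes. We write $\partial^*A$ for the reduced boundary of a set of finite perimeter, and $\mathcal H^{m-1}$ for Hausdorff measure.

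**Lemma 2.** *Let $v_j$ be a finite or countable family of smooth vector fields in a ball $B\subset\mathbf R^m$, $m\ge2$. Suppose that they are distinct at every point, that $\|Dv_j\|\le K$, and that $|v_j|\to\infty$ if the family is infinite. Let $u$ be subharmonic in $B$, and suppose that the sets $A_j=\{\nabla u=v_j\}$ cover almost all of $B$. Then each $A_j$ has locally finite perimeter, with inner normal $\nu_j$, and*
$$D^2u=\sum_j1_{A_j}Dv_j\,dx+\sum_{i<j}|v_i-v_j|\,\nu_i\otimes\nu_i\;\mathcal H^{m-1}|_{\partial^*A_i\cap\partial^*A_j}. \tag{4}$$
*In particular, $u+K|x|^2/2$ is convex.*

*Proof.* Fix a ball $B'\Subset B$. Let $w$ be the product of $u$ with a cutoff function equal to $1$ near $\overline{B'}$. Then $w\in W^{1,1}(\mathbf R^m)$, and $\sigma=\Delta w$ is a finite signed measure which is positive on $B'$.

*Step 1. Finite perimeter.* We use the Calderón–Zygmund inequality [18, Ch. II, III]:
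$$|\{|D^2f|>s\}|\le C\|\Delta f\|_1/s,\qquad f\in C_0^\infty.$$
(It is used to differentiate potentials of measures in [1, 3].) Apply it to mollifications of $f=\int_0^1w(\cdot+tb)\,dt$. Since $(D^2f)b=\nabla w(\cdot+b)-\nabla w$, Fatou's lemma gives
$$|\{x:|\nabla w(x+b)-\nabla w(x)|>s\}|\le C|b|\,\|\sigma\|/s. \tag{5}$$
For each $j$ there is $\delta_j>0$ with $|v_i-v_j|\ge\delta_j$ on $B'$ for all $i\ne j$. Let $K|b|<\delta_j/2$, and suppose that exactly one of the points $x,x+b\in B'$ lies in $A_j$. Then, for almost every such $x$, the difference in (5) exceeds $\delta_j/2$. So the difference quotients of $1_{A_j}$ are bounded in $L^1$, and $A_j$ has finite perimeter in $B'$.

*Step 2. The jumps.* The following holds at $\mathcal H^{m-1}$-almost every $x\in B'$ [2, Theorems 2.56, 3.59, 3.61]. First,
$$|\sigma|(B(x,s))\le C_xs^{m-1}\quad\text{for all } s>0. \tag{6}$$
Second, for every $j$, either $A_j$ has density $0$ or $1$ at $x$, or $x\in\partial^*A_j$ and the blow-ups of $A_j$ converge to the half-space $\{y\cdot\nu_j>0\}$.

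Take such a point $x\in\partial^*A_i$, and put $g_r(y)=\nabla u(x+ry)$ for $|y|<1$. We claim that $g_r$ is bounded in $L^p$ as $r\to0$, for $1<p<m/(m-1)$. Write $\nabla w=k*\sigma$, where $k(x)=cx/|x|^m$. By (6), the part of $\sigma$ in $B(x,2r)$ contributes a term bounded in $L^p$. The contribution of the rest has oscillation at most
$$Cr\int_{|x'-x|\ge2r}|x'-x|^{-m}\,d|\sigma|(x')\le C'C_x .$$
So $g_r-c_r$ is bounded in $L^p$ for some constants $c_r$. These are bounded, because $g_r$ is bounded on the blow-up of $A_i$, which occupies about half of the ball. This proves the claim.

By Chebyshev's inequality, the proportion of $B(x,r)$ occupied by $\bigcup_{j>J}A_j$ tends to $0$ as $J\to\infty$, uniformly for small $r$. Hence the densities of the $A_j$ at $x$ add up to $1$. Thus $x\in\partial^*A_j$ for exactly one $j\neq i$, and $\nu_j=-\nu_i$. Moreover, $g_r$ converges in $L^1$ to the field equal to $v_i(x)$ for $y\cdot\nu_i>0$ and to $v_j(x)$ for $y\cdot\nu_i<0$.

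This field has zero curl and non-negative divergence, so
$$v_i(x)-v_j(x)=a(x)\nu_i(x),\qquad a=|v_i-v_j|. \tag{7}$$
Weak convergence of the positive measures $\operatorname{div}g_r$ shows that the lower $(m-1)$-density of $\sigma$ at $x$ is at least $a(x)$. By [2, Theorem 2.56],
$$\int_{B'\cap\bigcup\partial^*A_i}a\,d\mathcal H^{m-1}\le\sigma(B')<\infty. \tag{8}$$

*Step 3. The Hessian.* Let $\Theta_R(v)=v\,\theta(v/R)$, where $\theta$ is a cutoff function equal to $1$ near $0$. These maps are uniformly Lipschitz. The sum $\Theta_R(\nabla u)=\sum1_{A_j}\Theta_R(v_j)$ is finite. Its derivative consists of $\sum1_{A_j}D(\Theta_R\circ v_j)\,dx$ and the jumps
$$(\Theta_R(v_i)-\Theta_R(v_j))\otimes\nu_i\;\mathcal H^{m-1}|_{\partial^*A_i\cap\partial^*A_j}.$$
Let $R\to\infty$. By (7), (8) and dominated convergence we obtain (4), and hence $D^2u\ge-K$. $\square$

**Lemma 3.** *Let $G_1,\dots,G_k$ be real analytic in a ball, and let $x_s$ be distinct points converging to a point $a$ of this ball. Then two of the $x_s$ can be joined in the ball by an analytic path $\gamma:[0,1]\to\mathbf R^m$ such that each $(G_i\circ\gamma)'$ vanishes either identically or nowhere.*

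*Proof.* We may assume that $G_i(a)=0$ and $G_i\not\equiv0$. By resolution of singularities [5, Corollary 4.9], there is a proper surjective analytic map $\pi$ from a real analytic manifold onto the ball such that $\prod G_i\circ\pi$ is locally a monomial times a unit. The same is then true of each factor.

Lift $x_s$ to $y_s$ and pass to a convergent subsequence. In coordinates centered at the limit,
$$G_i\circ\pi=y^{\alpha_i}e_i(y),\qquad e_i(0)\ne0,\quad\alpha_i\neq0.$$
We may suppose that each coordinate of $y_s$ is always positive, always negative or always zero. Take $s$ large, and then $s'$ so large that each coordinate of $y_{s'}$ has at most half the modulus of that of $y_s$. Put $y(t)=y_{s'}+t(y_s-y_{s'})$.

If $y^{\alpha_i}$ contains a zero coordinate, then $G_i(\pi(y(t)))\equiv0$. Otherwise its logarithmic derivative is at least $1/2-O(|y_s|)>0$, because each non-zero coordinate of $y(t)$ has logarithmic derivative at least $1/2$. So $\gamma=\pi\circ y$ has the required property. $\square$

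*Proof of Theorem 1.* By Lemma 1, we can apply Lemma 2 near a regular point, with $v_j=\overline{\xi_j}\in\mathbf C^n=\mathbf R^{2n}$. Thus $u$ is locally Lipschitz. After shrinking the ball, only finitely many $A_j$ have positive measure, and we discard the others.

By (4), $Dv_j$ is symmetric almost everywhere on $A_j$, and by analyticity everywhere. Therefore $v_j=\nabla w_j$, where $w_j=\operatorname{Re}S_j$ and $\partial S_j/\partial z=\xi_j$. The Hamilton–Jacobi equations hold almost everywhere on $A_j$, and hence identically.

Let $F_j$ be the support of the measure $1_{A_j}dx$. These closed sets cover the ball. The subdifferential of a convex function is the convex hull of the limits of its gradients, and any null set may be avoided in taking these limits. Consequently the one-sided derivative of $u$ at $x$ in a direction $b$ is
$$\max\{v_i(x)\cdot b:\ x\in F_i\}. \tag{9}$$

We claim that $u-w_j$ takes finitely many values on each compact part of $F_j$. If not, choose a convergent sequence in $F_j$ on which its values are distinct. Apply Lemma 3 to the functions $G_i=w_i-w_j$, and put $W=(u-w_j)\circ\gamma$.

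By (9), the one-sided derivatives $W'_\pm(t)$ are among the numbers $(G_i\circ\gamma)'(t)$. So for some $\delta>0$ each of them is either $0$ or at least $\delta$ in modulus. Since both ends of $\gamma$ lie in $F_j$, formula (9) also gives
$$W'_+(0)\ge0,\qquad W'_-(1)\le0.$$
Near $\gamma$, the function $u$ is a supremum of quadratic polynomials with bounded coefficients. Hence $W+Ct^2/2$ is convex for some $C>0$, and
$$W'_\pm(t')\ge W'_\pm(t)-C(t'-t),\qquad t'>t .$$
Moving from $0$ in steps shorter than $\delta/C$, we get $W'_\pm\ge0$ throughout. Moving back from $1$, we get $W'_\pm\le0$. So $W$ is constant, a contradiction.

Thus, in a smaller ball, $u$ equals at each point a member of a finite list of distinct functions $w_j+c$. The difference of two members is a non-zero constant or has no critical points, since the graphs of the $\xi_j$ are disjoint. So their coincidence sets are empty or are smooth analytic hypersurfaces. Off these sets $u$ is pluriharmonic, by continuity. The formula for $\Delta u$ is the trace of (4). $\square$

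*Proof of the Corollary.* Normalize the eigenfunctions in $L^2$, over the real manifold in case (c). Then $h\log|\psi_h|$ is locally bounded above (for (c), see [19, §2]), and no subsequence tends to $-\infty$. This gives precompactness. It remains to verify (2) and to find $D$.

*Step 1. Spheres.* A polynomial on the sphere is a linear combination of functions $f=z^a\bar z^b(1+|z|^2)^{-k}$ with $0\le a,b\le k$. Euler's beta integral gives
$$T_N(f)z^l=\frac{(s+1)_b\,(N+1-s)_{k-b}}{(N+2)_k}\,z^{s},\qquad s=l+a-b,$$
where $(x)_b=x(x+1)\cdots(x+b-1)$. The coefficient vanishes when $s<0$ or $s>N$, so the formula holds for all $0\le l\le N$. It is a polynomial in $l/N$ with convergent coefficients.

Hence $T_N(f)$ has the form (2) on $\mathbf C^*$, with symbol $z^a\xi^b(1-z\xi)^{k-b}$. This symbol equals $f$ at $\xi=2\partial\Phi/\partial z$. Tensor products and compositions cover case (b). For $n=1$, condition (F) holds because $p-E$ is a non-zero polynomial.

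*Step 2. Condition (F).* In (b) and (c) the equations of $\Lambda$ are polynomial in $\xi$. So its closure in the fiberwise projective completion is an analytic set, proper over the base. By Remmert's theorem, the components which do not cover the base project into a proper analytic subset. The others have dimension $n$ by (F). Outside a further proper analytic subset they form a finite unramified covering which avoids infinity. All remaining points are regular. In (b) the removed sets are algebraic, and we add to them the divisors $z_l=0,\infty$.

We also verify the statements made after (F). It holds when $E$ is a regular value of the holomorphic map formed by $n$ symbols. The critical values lie in countably many complex submanifolds of lower dimension, and these meet $\mathbf R^n$ in a null set. In (c), homogeneity allows us to fix the energy of the Laplacian.

On a surface, the Laplacian defines an irreducible conic in each fiber. If (F) fails, the second symbol equals its limiting eigenvalue on these conics over a set of positive measure, and hence everywhere. This contradicts independence.

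*Step 3. The torus.* The characters are $f_b=\exp\pi(\bar bz-b\bar z)$, $b\in\mathbf Z[i]$. The reproducing formula of the Fock space gives
$$T_N(f_b)\psi(z)=e^{-\pi|b|^2/N}e^{\pi\bar bz}\psi(z-b/N).$$
This has the form (2). If $z=x+iy$ and $\zeta=x-iy$, with $x,y$ now complex, then
$$\Lambda=\{(z,\pi\zeta):H(x,y)=E\}.$$
Modulo $\mathbf Z^2$ this is an algebraic curve $\mathcal C$ in the variables $(e^{2\pi ix},e^{2\pi iy})\in(\mathbf C^*)^2$.

On the compactified normalization of $\mathcal C$, the forms $dx,dy$ have at most simple poles at the punctures, with residues in $(2\pi i)^{-1}\mathbf Z$, not both zero. So $dz$ has a simple pole at every puncture. Every component has a puncture, so $dz$ has finitely many zeros, and $d\zeta/dz$ can have poles only there.

Let $D\subset X$ be the finite set of images of these zeros and of the singular points of $\mathcal C$. The metric $|dz|$ is complete at the punctures, so paths in $X\setminus D$ lift to $\mathcal C$. Thus $z:\mathcal C\to X$ is a covering over $X\setminus D$.

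Over a small disc whose closure avoids $D$, the sheets are disjoint graphs on which $d\zeta/dz$ is uniformly bounded. A fiber is a countable zero set of an entire function of $\zeta$, so its points tend to infinity. Hence all points of $X\setminus D$ are regular. $\square$

We turn to Theorem 2. Let $\Pi_N(x,y)$ be the kernel of the orthogonal projection onto $V_N$, and let $B_N(y)=|\Pi_N(y,y)|_N$. Since $\Phi$ is analytic, we have for large $N$
$$C^{-1}N^n\le B_N\le CN^n,\qquad |\Pi_N(x,y)|_N\le e^{-c_rN}\ \text{ if }\operatorname{dist}(x,y)\ge r, \tag{10}$$
with $c_r>0$ for each $r>0$ ([8, Theorem A], [15]). Let $e_y\in V_N$ be a unit vector proportional to $\Pi_N(\cdot,y)$. Then $|\psi(y)|_N=B_N(y)^{1/2}|\langle\psi,e_y\rangle|$. Put $W_j=T_N(Y_j)$. By (10), both $\dim V_N$ and $\|W_j\|$ are $O(N^n)$.

**Lemma 4.** *For every $A>0$ there is $K(A)$ such that, for all $\psi,\eta\in V_N$,*
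$$\Big\|(\psi,\eta)_N-\sum_{\kappa_j\le K(A)N}\langle W_j\psi,\eta\rangle Y_j\Big\|_{L^2}\le e^{-AN}\|\psi\|\,\|\eta\| .$$

*Proof.* For unit vectors, the function $\psi\bar\eta e^{-2N\Phi}$ extends holomorphically to a fixed complexification of each of finitely many charts, where it is bounded by $e^{CN}$. Apply $\Delta$ to it $N$ times, shrinking the domain by $c/N$ each time. Cauchy's estimates give $\|\Delta^N(\psi,\eta)_N\|_\infty\le(C'N)^{2N}$. So the part of the expansion with $\kappa_j>KN$ has norm at most $(C'/K)^{2N}$. $\square$

**Lemma 5.** *Let $T,W$ be Hermitian $d\times d$ matrices. Denote by $\lambda_1\le\dots\le\lambda_d$ the eigenvalues of $T+tW$, $t\in\mathbf R$, and by $\psi_a$ corresponding orthonormal eigenvectors.*

*(i) Fix $a<d$ and $\gamma,\rho>0$. Consider those $t$ for which $\lambda_{a+1}-\lambda_a\le\gamma$ and, for some choice of eigenvectors, the span of $\psi_a,\psi_{a+1}$ contains unit vectors $\eta_\pm$ with*
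$$\langle W\eta_-,\eta_-\rangle-\langle W\eta_+,\eta_+\rangle\ge\rho .$$
*They form a set of measure at most $16\gamma d\|W\|/\rho^2$.*

*(ii) When the spectrum is simple, let $P_a$ be the eigenprojections and $R_a=\sum_{b\ne a}(\lambda_b-\lambda_a)^{-1}P_b$. For a unit vector $e$ and $\epsilon>0$, integration over such $t$ gives*
$$\sum_a\int\frac{|\langle WR_ae,\psi_a\rangle|}{|\langle e,\psi_a\rangle|+\epsilon}\,dt\le4d^3\log(1+1/\epsilon).$$

*Proof.* (i) The sum $s(t)=\lambda_1+\dots+\lambda_a$ is the minimal trace of a compression of $T+tW$ to an $a$-dimensional subspace. So it is concave, with Lipschitz constant at most $d\|W\|$. Hence $2s(t)-s(t+\tau)-s(t-\tau)$ is non-negative, and its integral over $\mathbf R$ is at most $2\tau^2d\|W\|$.

For $t$ in our set, estimate $s(t\pm\tau)$ using the spans of $\psi_1,\dots,\psi_{a-1},\eta_\pm$. This gives
$$2s(t)-s(t+\tau)-s(t-\tau)\ge\tau\rho-2\gamma.$$
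Take $\tau=4\gamma/\rho$ and apply Chebyshev's inequality.

(ii) Let $f_a(t)$ be the real or imaginary part of a fixed coordinate of $P_ae$. Then $f_a=\operatorname{tr}(P_aZ)$ for a fixed Hermitian $Z$, and $|f_a|\le|\langle e,\psi_a\rangle|\le1$. Put $Q(t,\lambda)=\det(\lambda-T-tW)$. If $f_a(t)=c$ and $f_a'(t)\ne0$, then $(t,\lambda_a)$ is an isolated solution in $\mathbf C^2$ of
$$Q=0,\qquad\operatorname{tr}\big(\operatorname{adj}(\lambda-T-tW)Z\big)=c\,\partial Q/\partial\lambda .$$
By Bézout's theorem there are at most $d^2$ such solutions. Changing variables, we find
$$\sum_a\int\frac{|f_a'|\,dt}{|f_a|+\epsilon}\le d^2\int_{-1}^1\frac{dc}{|c|+\epsilon}=2d^2\log(1+1/\epsilon).$$
Add these inequalities over the $2d$ real coordinates. It remains to note that $P_a'=-R_aWP_a-P_aWR_a$, so that $|\langle WR_ae,\psi_a\rangle|\le\|P_a'e\|$. $\square$

*Proof of Theorem 2.* For fixed $K$, Weyl's law shows that there are $O(N^{2n})$ indices with $\kappa_j\le KN$, and for them $M_j\le e^{o(N)}$ uniformly. If all coefficients except $t_j$ are fixed, then $T_N(H)=T+t_jW_j$. So Lemma 5 gives bounds for probabilities and expectations, at the cost of a factor $M_j$.

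*Step 1. Spectral gaps.* For orthonormal $\psi,\eta\in V_N$, consider the three pairs
$$(\psi,\eta),\qquad(\psi\pm\eta)/\sqrt2,\qquad(\psi\pm i\eta)/\sqrt2 .$$
For each pair, form the difference of the two densities $|\cdot|_N^2$. The squares of these three differences add up to $(|\psi|_N^2+|\eta|_N^2)^2$, whose integral is at least $4$. So one difference has $L^2$ norm at least $1$. By Lemma 4, for large $N$, one of its coefficients with $\kappa_j\le K(1)N$ has modulus at least $cN^{-n}$.

Lemma 5(i) now shows that two eigenvalues of $T_N(H)$ are within $\gamma$ of each other with probability at most $\gamma e^{o(N)}$. By the Borel–Cantelli lemma, almost surely the spectrum is simple for large $N$, and
$$\max_a\|R_a\|\le e^{o(N)}. \tag{11}$$

*Step 2. Averaging.* For a positive integer $A$, Lemma 5(ii) shows that the left side of the following inequality has expectation at most $e^{o(N)}$:
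$$\sum_a\sum_{\kappa_j\le K(A)N}\int_X\frac{|\langle W_jR_ae_y,\psi_a\rangle|}{|\langle e_y,\psi_a\rangle|+e^{-AN}}\,dy\le e^{o(N)}. \tag{12}$$
By Markov's inequality and the Borel–Cantelli lemma, (12) holds almost surely for all $A$. From now on we fix $H$ satisfying (11) and (12).

Let $\psi_N$ be any sequence of unit eigenvectors, with eigenvalues $\lambda_N$. Let $R_N$ be the corresponding operator $R_a$, and $R_N(x,y)$ its kernel, which is holomorphic in $(x,\bar y)$. Put
$$u_N(x)=\frac1N\log|\psi_N(x)|_N,\qquad g_N(x,y)=\frac1N\log|R_N(x,y)|_N .$$
Locally, $u_N+\Phi$ is plurisubharmonic, and $g_N+\Phi(x)+\Phi(y)$ is plurisubharmonic in $(x,\bar y)$. By (10) and (11), both $u_N$ and $g_N$ are at most $o(1)$. Also $\max u_N\ge0$, and $g_N$ is symmetric.

*Step 3. The kernel near the diagonal.* Let $U$ be a ball in $X$. Since $\int|\langle\psi_N,e_y\rangle|^2dy\to0$, the concentric ball of half the radius contains a point $y=y_N$ with $|\langle\psi_N,e_y\rangle|^2\le1/2$. The operator $(T_N(H)-\lambda_N)R_N$ is the projection onto $\psi_N^\perp$. Therefore
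$$\frac12\le\int_X(H-\lambda_N)\,(R_Ne_y,e_y)_N\,dx .$$
By (10) and (11), the integral over $X\setminus U$ tends to $0$. So $\|R_Ne_y\|_{L^2(U)}\ge c>0$, and $\sup_{U\times U}g_N\ge-o(1)$.

Thus every subsequence has a further subsequence along which $u_N\to u\le0$ and $g_N\to g\le0$ in $L^1$, where the limits are taken upper semicontinuous. Hartogs' lemma gives $\max u=0$. Shrinking $U$ to a point, it also gives
$$g(a,a)=0\quad\text{for every }a\in X. \tag{13}$$

*Step 4. The limit is constant.* Apply Lemma 4 to the pair $R_Ne_y,\psi_N$, and use (11) and (12). We obtain
$$\iint\frac{|R_N(x,y)|_N\,|\psi_N(x)|_N}{|\psi_N(y)|_N+B_N(y)^{1/2}e^{-AN}}\,dx\,dy\le e^{o(N)} .$$
By Chebyshev's inequality, $g(x,y)+u(x)\le\max\{u(y),-A\}$ almost everywhere. Letting $A\to\infty$ and using symmetry, we get
$$|u(x)-u(y)|\le-g(x,y)\quad\text{almost everywhere.} \tag{14}$$

Work in a chart. By (13) and the sub-mean value inequality, the mean of $-g$ over $B(a,r)\times B(a,r)$ is at most $Cr^2$, locally uniformly in $a$. By (14), the mean oscillation of $u$ on $B(a,r)$ is also at most $Cr^2$. Hence the mollification of $u$ at scale $r$ has gradient $O(r)$. Letting $r\to0$ shows that $u$ is constant, and so $u=0$.

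Every limit point of $u_N$ is therefore $0$, and $u_N\to0$ in $L^1$. Finally,
$$[\psi_N]/N=\omega+dd^cu_N\to\omega .\qquad\square$$

*Remark.* Our results concern weak limits and say nothing about the spacing of individual zeros. They also leave undecided whether condensation holds in (1) for every real analytic Hamiltonian. In general such an operator has infinite order, so it is not of the form (2).
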